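\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idd}{\mathfrak{d}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idP}{\mathfrak{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Counting $C_2\wr H$-extensions with theta series]
{Counting Number Fields with Galois Group $C_2\wr H$ by Means of Theta Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

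\begin{abstract}
Kl\"uners proved that, under a mild hypothesis on $H$, the number of
$C_2\wr H$-extensions of a number field grows linearly with the
discriminant bound, and that their Dirichlet series continues to
$\Re(s)>7/8$. We give a short self-contained proof based on Poisson
summation. It uses no class field theory, no Hecke $L$-series and no
convexity bound, and it continues the series to $\Re(s)>3/4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$. All number fields will lie in one algebraic closure
of $\Q$. For a finite extension $L/k$, let $\Gal(L/k)$ be the Galois group
of its normal closure, as a permutation group on the $k$-embeddings of $L$.
Write $d_{L/k}$ for the relative discriminant and $\Norm$ for the absolute
norm. For a transitive group $G$ put
$$Z(k,G;x):=\#\{L/k:\Gal(L/k)=G,\ \Norm(d_{L/k})\le x\},$$
where equality of groups means permutation isomorphism. The index of a
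permutation is its degree minus its number of orbits. For $G\ne1$, let
$1/a(G)$ be the least index of a nontrivial element. Let $b(k,G)$ count the
conjugacy classes of that index, up to the cyclotomic action of the
absolute Galois group of $k$.

\begin{conjecture}[Malle \cite{Ma}]\label{con}
$Z(k,G;x)\sim c\,x^{a(G)}\log(x)^{b(k,G)-1}$ for some $c>0$.
\end{conjecture}

The conjecture fails for some groups \cite{Kl05}, but Kl\"uners \cite{Kl}
proved it for $G=C_2\wr H$ whenever $k$ has an $H$-extension and
$Z(k,H;x)=O(x^{1+\eps})$ for all $\eps>0$. His main theorem
\cite[Theorems 6 and 7]{Kl} says that the Dirichlet series of the
$G$-extensions then continues to $\Re(s)>7/8$, that its only pole there is
a simple pole at $s=1$, and that $Z(k,G;x)\sim cx$, where $c$ is the residue.
Theorem \ref{main} below proves all of this, with $3/4$ in place of $7/8$.

The proof in \cite{Kl} extends the treatment of $D_4=C_2\wr C_2$ by Cohen,
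Diaz y Diaz and Olivier \cite{CDO}. It quotes their formula, which expresses
the Dirichlet series of the quadratic extensions of a field $K$ through
$L$-series of ray class characters. It applies the convexity bound to these
$L$-series and sums over the $H$-extensions $K$. A further argument with ray
class fields disposes of the towers whose group is too small.

Alberts, Lemke Oliver, Wang and Wood \cite[Corollary 1.3]{ALWW} obtained the
asymptotic formula assuming only $Z(k,H;x)=O(x^\beta)$ with $\beta<3/2$. They
apply dominated convergence to a counting theorem of Alberts and O'Dorney,
which gives no continuation. The analytic version of their method, due to
Alberts and Bucur \cite{AB}, again uses bounds for Hecke $L$-series.
Chakraborty \cite{Ch} allows $\beta=3/2$ and obtains power saving error
terms, two refinements that we do not pursue. That work rests on a uniform
count of quadratic extensions by McGown and Tucker \cite{MT}, which combines
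\cite{CDO} with a uniform form of Landau's method.

We keep the summation over $K$ from \cite{CDO,Kl}, and Kl\"uners' criterion
for the full wreath product. The simplification lies in the count over a
single field $K$, which is the main part of the work. We count all
quadratic orders, not only the maximal ones. Their discriminants fill
cosets of ideals, so Hecke's theta integral applies to them directly, and
no characters appear. Uniformity in $K$ comes from one observation: the
short vectors of a lattice are orthogonal to those of its dual, so one of
the two sets spans at most half the dimensions.

Besides basic algebraic number theory, including the unit theorem and
Minkowski's bound, the proof uses only Poisson summation and the
Wiener--Ikehara theorem. The ideas behind the individual lemmas are credited
where they occur.

\section{Theta series and zeta functions}

In this section and the next, $K$ is a number field of degree
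$n=r_1+2r_2$ with $r_2$ complex places, class number $h$ and unit group $U$.
We write $d_K$ for the absolute value of its discriminant, and
$\sigma=\Re(s)$. Unless indicated otherwise, implied constants depend only
on $n$ and $\eps>0$. Estimates for functions of $s$ are meant on compact
subsets of $\sigma>1/2$, and the constant may then also depend on the subset.

Comparing Euler factors shows that the coefficients of $\zeta_K(s)$ are at
most those of $\zeta(s)^n$. Every ideal class contains an integral ideal of
norm at most $\sqrt{d_K}$, so
\begin{equation}\label{eq:h}
h\le d_K^{1/2+\eps}\zeta_K(1+2\eps)\ll d_K^{1/2+\eps}.
\end{equation}

For a countable subset $A$ of Euclidean $n$-space put
$\theta(A):=\sum_{v\in A}e^{-\pi|v|^2}$ and $A':=A\setminus\{0\}$. Let
$\Lambda$ be a lattice with covolume $\Delta$ and dual lattice $\Lambda^*$.
Poisson summation gives
$\theta(u+\Lambda)=\Delta^{-1}\sum_{w\in\Lambda^*}
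e^{-\pi|w|^2}e^{2\pi i\langle u,w\rangle}$ for every vector $u$. Hence
\begin{equation}\label{eq:poisson}
\Bigl|\theta(u+\Lambda)-\frac1\Delta\Bigr|
\le\frac{\theta(\Lambda^*)-1}{\Delta}=\theta(\Lambda)-\frac1\Delta .
\end{equation}
Call a vector \emph{short} if its length is less than $1$.

\begin{lemma}\label{packing}
Let $\lambda>0$ and $j\ge0$ be real. Suppose that all nonzero vectors of
$\Lambda$ have length at least $\lambda$, and that the short vectors of
$\Lambda$ span a space of dimension at most $j$. Then
$\theta(\Lambda')\ll_j\lambda^{-j}$.
\end{lemma}
\begin{proof}
Within that span, the open balls of radius $\lambda/2$ around the short
vectors are disjoint and lie in a ball of radius $1+\lambda/2$. So there are
at most $(1+2/\lambda)^j$ short vectors. Tile the whole space by cubes of
diameter $1/2$. Lattice points in one cube differ by short vectors, so each
cube contains at most $(1+2/\lambda)^j$ of them. Therefore
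$$\theta(\Lambda')\le e^{-\lambda^2}\sum_{v\in\Lambda}e^{-|v|^2}
\ll e^{-\lambda^2}(\lambda+2)^j\lambda^{-j}\ll_j\lambda^{-j}.$$
\end{proof}

On $V:=K\otimes_\Q\R$ put $|v|^2:=\sum_\tau|\tau v|^2$ and
$\Norm(v):=\prod_\tau|\tau v|$, where $\tau$ runs over the $n$ embeddings
$K\to\C$. The second part of the next lemma is a form of Groenewegen's
arithmetic Clifford theorem \cite{Gr}.

\begin{lemma}\label{clifford}
Let $\idb$ be a fractional ideal, $y\in V^\times$, $\Lambda=y\idb$ and
$t=\Norm(y)\Norm(\idb)$.
\begin{enumerate}
\item If $t\ge1$, then $\theta(\Lambda')\ll_B t^{-B}$ for every $B>0$.
\item For all $t$ and all $u\in V$ we have
$\displaystyle\theta(u+\Lambda)=\frac1{t\sqrt{d_K}}+O(1+t^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero $v\in\Lambda$ has $|v|\ge\Norm(v)^{1/n}\ge t^{1/n}$. If $t\ge1$,
the only short vector is $0$, and Lemma \ref{packing} with $j=nB$ gives the
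first part.

The covolume of $\Lambda$ is $\Delta=t\sqrt{d_K}$. The dual $\Lambda^*$ is
the complex conjugate of $y^{-1}\idb^{-1}\mathfrak D^{-1}$, where
$\mathfrak D$ is the different. So its nonzero vectors have length at least
$(td_K)^{-1/n}$. If $v\in\Lambda$ and $w\in\Lambda^*$ are short, then the
integer $\langle v,w\rangle$ is $0$. Hence Lemma \ref{packing} applies with
$j=n/2$ to at least one of the two lattices, and
$$\theta(\Lambda)\ll1+t^{-1/2}\qquad\text{or}\qquad
\frac{\theta(\Lambda^*)-1}{\Delta}\ll\frac{(td_K)^{1/2}}{t\sqrt{d_K}}=t^{-1/2}.$$
In either case \eqref{eq:poisson} gives the second part.
\end{proof}

The group $U^2$ of squares of units has index $2^{r_1+r_2}$ in $U$.

\begin{definition}
Let $\idb$ be a fractional ideal, and let $A\subseteq\idb$ be a $U^2$-stable
union of cosets of $4\idb$. Its \emph{density} is $\alpha:=|A/4\idb|/4^n$,
and its zeta function is
$$\zeta(A,\idb;s):=\sum_{\delta\in A'/U^2}\Norm(\delta\idb^{-1})^{-s}.$$
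\end{definition}

If $\idb$ runs over representatives of the ideal classes, then
\begin{equation}\label{eq:dedekind}
\sum_\idb\zeta(\idb,\idb;s)=2^{r_1+r_2}\zeta_K(s).
\end{equation}
In particular, every $\zeta(A,\idb;s)$ converges for $\sigma>1$. We continue
it by Hecke's integral. The last step of the proof is the classical way of
bounding the residue of $\zeta_K$; compare \cite[Chapters XIII and XVI]{La}.

\begin{theorem}\label{zeta}
The function $(s-1)\zeta(A,\idb;s)$ extends holomorphically to $\sigma>1/2$,
where it is $O(d_K^{1/2+\eps}/h)$. Its value at $s=1$ is
$\alpha\,2^{r_1+r_2}h^{-1}\res_{s=1}\zeta_K(s)$.
\end{theorem}
\begin{proof}
Give $V^\times$ the Haar measure $d^\times y=dy/\Norm(y)$, where $dy$ is the
Euclidean measure, and put
$$\gamma(s):=\int_{V^\times}e^{-\pi|y|^2}\Norm(y)^s\,d^\times y
=\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl((2\pi)^{1-s}\Gamma(s)\bigr)^{r_2}.$$
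Then $1/\gamma$ is entire and $\gamma(1)=1$. Write $t=\Norm(y)\Norm(\idb)$.
Substituting $y\delta$ for $y$ and summing over $\delta\in A'/U^2$ gives
\begin{equation}\label{eq:hecke}
\gamma(s)\zeta(A,\idb;s)=\int_{V^\times/U^2}\theta(yA')\,t^s\,d^\times y
\qquad(\sigma>1).
\end{equation}
By the unit theorem, $\Norm:V^\times/U^2\to\R_{>0}$ has compact kernel. So
$y\mapsto t$ carries $d^\times y$ to $\mu\,dt/t$, where $0<\mu<\infty$
depends only on $K$.

The set $yA$ lies in $y\idb$ and consists of $4^n\alpha$ cosets of $4y\idb$.
By Lemma \ref{clifford},
$$\theta(yA')=\frac{\alpha}{t\sqrt{d_K}}+O(t^{-1/2})\quad(t\le1),
\qquad\theta(yA')\ll_B t^{-B}\quad(t>1).$$
The main term contributes $\alpha\mu d_K^{-1/2}/(s-1)$ to \eqref{eq:hecke}.
The rest of the integral converges locally uniformly for $\sigma>1/2$ and is
$O(\mu)$. Thus $(s-1)\zeta(A,\idb;s)$ is holomorphic and $O(\mu)$ for
$\sigma>1/2$, with value $\alpha\mu d_K^{-1/2}$ at $s=1$.

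It remains to determine and to bound $\mu$. Taking residues in
\eqref{eq:dedekind} gives
$h\mu d_K^{-1/2}=2^{r_1+r_2}\res_{s=1}\zeta_K(s)$, which yields the stated
value. Next, \eqref{eq:poisson} shows that
$\theta(y\idb)\ge1/(t\sqrt{d_K})$, so $\theta(y\idb')\ge1$ for
$t\le1/(2\sqrt{d_K})$. With $s=1+2\eps$, \eqref{eq:dedekind} and
\eqref{eq:hecke} now give
$$h\mu\,\frac{(2\sqrt{d_K})^{-s}}{s}\le2^{r_1+r_2}\gamma(s)\zeta_K(s)\ll1 .$$
Hence $\mu\ll d_K^{1/2+\eps}/h$.
\end{proof}

\section{Quadratic extensions}

We now study
$$\Phi_K(s):=\sum_{[L:K]=2}\Norm(d_{L/K})^{-s}.$$
For $\delta\in K^\times$ let $\idd(\delta)$ be the discriminant over $\OO_K$
of the maximal order of the algebra $K[T]/(T^2-\delta)$. It depends only on
the class of $\delta$ in $K^\times/K^{\times2}$. The nontrivial classes
correspond bijectively to the quadratic extensions $L=K(\sqrt\delta)$, and
then $\idd(\delta)=d_{L/K}$. The trivial class has $\idd(\delta)=\OO_K$.

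For a fractional ideal $\ida$ put
$$A_\ida:=\{b^2-4c: b\in\ida,\ c\in\ida^2\}\subseteq\ida^2 .$$
The next lemma is the familiar description of the discriminants of quadratic
orders, with $\idf$ as the conductor; see for instance \cite{OD,BS}. Over
$\Q$ it says that the nonzero integers congruent to $0$ or $1$ modulo $4$
are the fundamental discriminants, including $1$, times squares.

\begin{lemma}\label{orders}
Let $\ida$ be a fractional ideal.
\begin{enumerate}
\item $A_\ida$ is a $U^2$-stable union of cosets of $4\ida^2$, of density
$2^{-n}$ in $\ida^2$.
\item For $\delta\in K^\times$ we have $\delta\ida^{-2}=\idd(\delta)\idf^2$
with a fractional ideal $\idf$. This ideal is integral if and only if
$\delta\in A_\ida$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part only the density needs proof. Squaring defines a map
$\ida/2\ida\to\ida^2/4\ida^2$ with image $A_\ida/4\ida^2$. Suppose that
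$b_1,b_2\in\ida$ and $(b_1-b_2)(b_1+b_2)\in4\ida^2$. Locally at each prime,
one of the two factors lies in $2\ida$. They differ by $2b_2\in2\ida$, so
both do. The map is therefore injective, and its image has $2^n$ elements.

By the Chinese remainder theorem, the second part can be checked over each
localization $R=(\OO_K)_\idp$. After dividing $\delta$ by the square of a
generator of $\ida R$, we may assume $\ida R=R$. Let $1,\omega$ be a basis of
the integral closure of $R$ in $K[T]/(T^2-\delta)$. The discriminant
$\delta_0$ of the characteristic polynomial of $\omega$ generates
$\idd(\delta)R$. Write $T/2=u+v\omega$ with $u,v\in K$. Comparing
discriminants of characteristic polynomials gives $\delta=v^2\delta_0$, so
$\idf$ exists and $\idf R=vR$.

If $v\in R$, the characteristic polynomial $X^2-bX+c$ of $v\omega$ has
$b,c\in R$ and $b^2-4c=\delta$. Conversely, if $\delta=b^2-4c$ with
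$b,c\in R$, then $(b+T)/2=(b/2+u)+v\omega$ is a root of $X^2-bX+c$. It is
thus integral, and $v\in R$.
\end{proof}

Counting fields through the zeta function of their orders is the method of
Shintani and of Datskovsky and Wright \cite{DW}. The constant $R(K)$ below is
known from \cite{DW,CDO}.

\begin{theorem}\label{quadratic}
The series $\Phi_K(s)$ converges for $\sigma>1$. The function
$(s-1)\Phi_K(s)$ extends holomorphically to $\sigma>1/2$, where it is
$O(d_K^{1/2+\eps})$. Its value at $s=1$ is
$$R(K):=\frac{\res_{s=1}\zeta_K(s)}{2^{r_2}\zeta_K(2)}>0.$$
Moreover, at most $2^nh$ quadratic extensions of $K$ have a given relative
discriminant.
\end{theorem}
\begin{proof}
Let $\ida$ run over fixed representatives of the ideal classes, and $\delta$
over $A_\ida'/U^2$. Lemma \ref{orders} attaches to $(\ida,\delta)$ a pair
$(\delta K^{\times2},\idf)$ consisting of a square class and a nonzero
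integral ideal. Every such pair $(\delta_1K^{\times2},\idf)$ occurs exactly
once. Indeed, by the lemma there is a unique fractional ideal $\ida_1$ with
$\delta_1\ida_1^{-2}=\idd(\delta_1)\idf^2$. For $\delta=\delta_1z^2$, the
equation $\delta\ida^{-2}=\idd(\delta)\idf^2$ then means $\ida=z\ida_1$. This
determines the representative $\ida$, and it determines $z$ up to a unit.
Finally $\delta\in A_\ida$, because $\idf$ is integral. Consequently
$$\zeta_K(2s)\bigl(1+\Phi_K(s)\bigr)=\sum_\ida\zeta(A_\ida,\ida^2;s)
\qquad(\sigma>1).$$
Apply Theorem \ref{zeta} with $\alpha=2^{-n}$ to each of the $h$ terms. For
$\sigma>1/2$ the function $1/\zeta_K(2s)$ is holomorphic and bounded by
$\zeta(2\sigma)^n$, so the analytic assertions follow.

For the last assertion take $\idf=\OO_K$. Extensions with discriminant
$\idd$ then correspond to pairs $(\ida,\delta)$ in which $\delta$ generates
$\idd\ida^2$. There are at most $h[U:U^2]\le2^nh$ of these.
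\end{proof}

\section{Wreath products}

Let $H\le S_m$ be transitive. The group $C_2\wr H=C_2^m\rtimes H\le S_{2m}$
consists of all permutations that preserve a given partition into $m$ pairs
and permute the pairs by an element of $H$. The second part of the following
lemma is the criterion of \cite[Lemma 4]{Kl}, for which we give a proof by
Kummer theory.

\begin{lemma}\label{towers}
Let $L/k$ be an extension of degree $2m$.
\begin{enumerate}
\item If $\Gal(L/k)=C_2\wr H$, then exactly one intermediate field $K$ has
$[L:K]=2$, and it satisfies $\Gal(K/k)=H$.
\item Suppose that $k\subseteq K\subset L$ and $\Gal(K/k)=H$. If some prime
number $p\nmid\Norm(d_{K/k})$ divides $\Norm(d_{L/K})$ exactly once, then
$\Gal(L/k)=C_2\wr H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fields in the first part correspond to the blocks of size $2$ containing
a given point $e$. The pair $\{e,e'\}$ of the partition is one such block, and
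its field has group $H$. No other set $\{e,f\}$ is a block, since the
transposition $(e,e')\in C_2\wr H$ maps it to $\{e',f\}$.

For the second part write $L=K(\sqrt\delta)$. Let $M$ be the normal closure
of $K/k$ and let $\tau_1,\dots,\tau_m:K\to M$ be the $k$-embeddings. Some
prime of $k$ above $p$ divides $N_{K/k}(d_{L/K})$ exactly once. It is
unramified in $K$, hence in $M$. So a prime $\idP$ of $M$ above it divides
$\prod_i\tau_i(d_{L/K})\OO_M$ exactly once. By Lemma \ref{orders},
$\delta\OO_K$ is $d_{L/K}$ times a square. Hence exactly one of
$\tau_1\delta,\dots,\tau_m\delta$ has odd valuation at $\idP$.

As $\Gal(M/k)$ permutes the $\tau_i$ transitively, each $\tau_i\delta$ is
singled out in this way by some conjugate of $\idP$. These $m$ elements are
therefore independent in $M^\times/M^{\times2}$. So the normal closure
$M(\sqrt{\tau_1\delta},\dots,\sqrt{\tau_m\delta})$ of $L/k$ has degree
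$2^m|H|$ over $k$. Pairing the embeddings of $L$ by their restrictions to $K$
shows that $\Gal(L/k)\le C_2\wr H$, and the orders agree.
\end{proof}

\section{Counting extensions with group $C_2\wr H$}

Let $\K_H$ be the set of extensions $K/k$ with $\Gal(K/k)=H$, and put
$D_K:=\Norm(d_{K/k})$. These fields have the common degree $n=m[k:\Q]$. We
have $d_K=d_k^mD_K$, and $\Norm(d_{L/k})=D_K^2\Norm(d_{L/K})$ if $[L:K]=2$.
The Dirichlet series of all towers $L/K/k$ and of the $C_2\wr H$-extensions
are
$$\Phi(s):=\sum_{K\in\K_H}\frac{\Phi_K(s)}{D_K^{2s}},\qquad
\Psi(s):=\sum_{\Gal(L/k)=C_2\wr H}\Norm(d_{L/k})^{-s}.$$

We use the Wiener--Ikehara theorem in the following form
\cite[Chapter XV]{La}. Suppose that $\sum a_NN^{-s}$ has $a_N\ge0$ and
converges for $\sigma>1$, and that it extends holomorphically to a
neighborhood of $\sigma\ge1$ apart from a simple pole of residue $c$ at
$s=1$. Then $\sum_{N\le x}a_N\sim cx$.

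The hypothesis of \cite{Kl} is the case $\beta=1$ of the next theorem, and
the half-plane is then $\Re(s)>3/4$.

\begin{theorem}\label{main}
Let $1/2\le\beta<3/2$. Suppose that $\K_H\ne\emptyset$ and that
$Z(k,H;x)=O_{k,H,\eps}(x^{\beta+\eps})$ for all $\eps>0$. Then $\Phi$ and
$\Psi$ converge for $\Re(s)>1$ and continue meromorphically to
$\Re(s)>(2\beta+1)/4$. In this half-plane each has exactly one pole. It is
simple, lies at $s=1$, and has residue
$$c=\sum_{K\in\K_H}
\frac{\res_{s=1}\zeta_K(s)}{2^{r_2(K)}\zeta_K(2)\,\Norm(d_{K/k})^2},
\qquad 0<c<\infty.$$
Furthermore $Z(k,C_2\wr H;x)\sim cx$.
\end{theorem}
\begin{proof}
For $K\in\K_H$ let $Y_K(s)$ be the part of the series $\Phi_K(s)$ coming from
the fields $L$ with $\Gal(L/k)\ne C_2\wr H$. By the first part of Lemma
\ref{towers},
$$\Psi(s)=\sum_{K\in\K_H}\frac{\Phi_K(s)-Y_K(s)}{D_K^{2s}}.$$
By the second part, if $L$ contributes to $Y_K$, then no prime $p\nmid D_K$
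divides $\Norm(d_{L/K})$ exactly once. Each ideal is the discriminant of at
most $2^nh$ fields $L$, and the coefficients of $\zeta_K$ are at most those of
$\zeta^n$. So for $\sigma>1/2$,
$$Y_K(\sigma)\le2^nh\prod_{p\mid D_K}(1-p^{-\sigma})^{-n}
\prod_{p\nmid D_K}\bigl((1-p^{-\sigma})^{-n}-np^{-\sigma}\bigr).$$
The first product is $O(D_K^\eps)$, because its factors are bounded and are
at most $p^\eps$ for large $p$. The second is $O(1)$, because its factors are
$1+O(p^{-2\sigma})$. By \eqref{eq:h}, $Y_K(s)$ is therefore holomorphic and
$O(d_K^{1/2+\eps})$ for $\sigma>1/2$.

Combine this with Theorem \ref{quadratic}. In each of the sums for
$(s-1)\Phi(s)$ and $(s-1)\Psi(s)$, the term belonging to $K$ is holomorphic
for $\sigma>1/2$, has the value $R(K)/D_K^2>0$ at $s=1$, and is
$$O_{k,H,\eps}\bigl(D_K^{1/2+\eps-2\sigma}\bigr).$$
By hypothesis, $\sum_KD_K^{-\eta}$ converges for every $\eta>\beta$. Both
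sums thus converge absolutely and locally uniformly for $2\sigma-1/2>\beta$.
This half-plane contains $\sigma\ge1$, and we obtain the continuation and the
residue. Since all coefficients are nonnegative, it also follows that $\Phi$
and $\Psi$ converge as Dirichlet series for $\sigma>1$. The Wiener--Ikehara
theorem, applied to $\Psi$, gives $Z(k,C_2\wr H;x)\sim cx$.
\end{proof}

The formula for $c$ is that of \cite[Corollary 4]{Kl}, where $d_K$ has to be
read as $\Norm(d_{K/k})$ if $k\ne\Q$.

The transpositions in $C_2\wr H$ are the $m$ interchanges of a pair, and they
are all conjugate. Hence $a(C_2\wr H)=b(k,C_2\wr H)=1$, and we recover the
two applications in \cite{Kl}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, Conjecture \ref{con} holds for
$C_2\wr H$ over $k$.
\end{corollary}

\begin{corollary}
For every $m\ge1$ there is a transitive group $G\le S_{2m}$ with $a(G)=1$ and
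$Z(k,G;x)\sim cx$ for some $c>0$.
\end{corollary}
\begin{proof}
Take $G=C_2\wr C_m$. For $m=1$ the hypotheses of Theorem \ref{main} are
trivial. For $m>1$ they hold with $\beta=1$, since Conjecture \ref{con} is
true for abelian groups by Wright \cite{Wr}.
\end{proof}

\end{document}
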